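\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title[Statistics of the divisor graph by inclusion--exclusion]
{A short proof of McNew's theorem on statistics of the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNew proved an asymptotic formula for $\sum_{a\le n}f(a,n)$ when $f$ is bounded
and is determined by the component of $a$ in the divisor graph of $[a,n]$. We give
a short proof, with the same constant and the same error term. It uses
inclusion--exclusion, a telescoping sum and one Euler product, and the only estimate
it quotes is $\sum_{p\le n}1/p\ll\log\log n$. The same argument improves the error
term for geometric-progression-free sets.
\end{abstract}

\maketitle

\section{Previous work on the divisor graph}

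In the \textit{divisor graph} of a set of positive integers, two distinct elements
are adjacent when the smaller divides the larger. Its independent sets are called
\textit{primitive sets}. Write $Q(n)$ for the number of primitive subsets of
$\{1,\dots,n\}$. Cameron and Erd\H{o}s \cite{CE} conjectured that $Q(n)^{1/n}$
converges. Angelo \cite{Angelo} proved this, and Liu, Pach and Palincza \cite{LPP}
showed how to compute the limit.

Independently of \cite{LPP}, McNew \cite{McNew} obtained an asymptotic formula for
$\log Q(n)$ with an error term. He deduced it from a general theorem, stated below,
which also covers maximal primitive sets and path covers. He later adapted its proof
to count permutations \cite{McNewPerm}, and Davis \cite{Davis} has recently applied
the theorem to sets whose divisor graphs avoid given subgraphs.

The proof in \cite{McNew} is the only earlier one that we know. It calls on the
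fundamental lemma of the sieve, on Tenenbaum's estimate for integers with a large
smooth divisor, and on several bounds for the number of smooth integers. It then
balances three error terms against two truncation parameters. We show that these
tools can all be dispensed with.

\section{Results}

Throughout, $f(a,n)$ is defined for integers $1\le a\le n$. Call $f$ \textit{local}
if $f(a,n)=f(b,m)$ whenever there is an isomorphism, sending $a$ to $b$, from the
component of $a$ in the divisor graph of $[a,n]$ to the component of $b$ in the
divisor graph of $[b,m]$. Let $P^+(m)$ be the greatest prime factor of $m$, with
$P^+(1)=1$. The letter $p$ denotes a prime, $\mu$ is the M\"obius function, $\tau$
is the divisor function, and
\[
L(n)=\exp\sqrt{\log n\log\log n}\qquad(n\ge3).
\]

\begin{theorem}[Main Theorem, McNew {\cite[Theorem 3]{McNew}}]\label{thm:main}
Let $f$ be local, with $|f|\le A$. The series
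\begin{equation}\label{eq:C}
C_f=\sum_{i=1}^\infty\ \sum_{P^+(d)\le i}\ \sum_{id\le t<(i+1)d}
\frac{f(d,t)}{t(t+1)}\prod_{p\le i}\Bigl(1-\frac1p\Bigr)
\end{equation}
converges absolutely, and for all $\epsilon>0$ and $n\ge3$,
\[
\sum_{a=1}^n f(a,n)=nC_f+O_\epsilon\bigl(An\,L(n)^{-1+\epsilon}\bigr).
\]
\end{theorem}

The only isomorphisms used in the proof are dilations, so it also gives the form of
the theorem described in \cite[footnote 1]{McNew} and used in \cite{Davis}.

The first step is McNew's. Removing from $a$ its prime factors larger than $n/a$
turns $f(a,n)$ into some $f(d,t)$, and the number of times that $(d,t)$ occurs is the
number of integers in $\bigl(\frac n{t+1},\frac nt\bigr]$ with no small prime
factor. McNew estimates this number for each interval separately. That requires a
strong sieve, and another argument when the interval is short. We instead write the
number exactly by inclusion--exclusion, and \textit{sum the rounding errors over $t$
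first}. The intervals are adjacent, so this sum is bounded by telescoping, whatever
their lengths. The whole error is then controlled by a single sum.

The argument also applies to the \textit{progression hypergraph} of $[a,n]$, whose
edges are the triples $\{b,br,br^2\}$ of integers in $[a,n]$ with integral ratio
$r\ge2$.

\begin{theorem}\label{thm:gp}
Let $|f|\le A$, and suppose that $f$ is local with respect to the progression
hypergraph in place of the divisor graph. Define $C_f'$ by \eqref{eq:C}, with the
conditions $P^+(d)\le i$ and $p\le i$ replaced by $P^+(d)\le\sqrt i$ and
$p\le\sqrt i$. Then for all $\epsilon>0$ and $n\ge3$,
\[
\sum_{a=1}^n f(a,n)=nC_f'+O_\epsilon\bigl(An\,L(n)^{-\sqrt2+\epsilon}\bigr).
\]
\end{theorem}

The constant $\sqrt2$ improves on the value $3/(2\sqrt2)$ indicated in
\cite[footnote 2]{McNew}. Section~\ref{sec:app} recalls how the theorems are applied,
and Section~\ref{sec:q} raises a question. The proofs are in
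Section~\ref{sec:proof}, which does not depend on either.

\section{Primitive Sets and Geometric-Progression-Free Sets}\label{sec:app}

The deductions in this section are those of \cite{McNew}. Let $Q(a,n)$ count the
primitive subsets of $[a,n]$, with $Q(n+1,n)=1$, and put
\[
f(a,n)=\log Q(a,n)-\log Q(a+1,n).
\]
Adding one vertex to a graph multiplies its number of independent sets by a factor
between $1$ and $2$, so $0\le f\le\log2$. That number is multiplicative over
components, so $f$ is local. The sum over $a$ telescopes, and
Theorem~\ref{thm:main} gives
\[
\log Q(n)=n\log\alpha+O_\epsilon\bigl(nL(n)^{-1+\epsilon}\bigr),
\qquad \alpha=e^{C_f}.
\]

Now consider the subsets of $\{1,\dots,n\}$ containing no edge of the progression
hypergraph. Let $H(n)$ be their number and $G(n)$ their greatest size. The reasoning
above applies to $H$. It applies to $G$ without logarithms, since the greatest size
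is additive over components and grows by $0$ or $1$ when a vertex is added.
Theorem~\ref{thm:gp} therefore gives constants $\theta$ and $b$ such that
\[
\log H(n)=n\log\theta+O_\epsilon\bigl(nL(n)^{-\sqrt2+\epsilon}\bigr),\qquad
G(n)=bn+O_\epsilon\bigl(nL(n)^{-\sqrt2+\epsilon}\bigr).
\]

\section{Questions}\label{sec:q}

Our proof and McNew's estimate the error quite differently, yet they reach the same
power of $L(n)$.

\begin{question}
Is the exponent $-1$ in Theorem~\ref{thm:main} best possible for a bound that is
uniform over all local $f$ with $|f|\le1$?
\end{question}

\section{Proof of the Main Theorem}\label{sec:proof}

We use three lemmas. The first is McNew's scaling observation
\cite[Lemma 4]{McNew}, which we prove again here.

\begin{lemma}\label{lem:scale}
Let $f$ be local, let $a\le n$, and let $\ell$ be a divisor of $a$ with no prime
factor $p\le n/a$. Then $f(a,n)=f(a/\ell,\lfloor n/\ell\rfloor)$.
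\end{lemma}

\begin{proof}
The ratio of two adjacent vertices of $[a,n]$ is an integer at most $n/a$, and so is
coprime to $\ell$. Hence $\ell$ divides both vertices or neither, and the component
of $a$ consists of multiples of $\ell$. Division by $\ell$ is an isomorphism from the
divisor graph of the multiples of $\ell$ in $[a,n]$ to the divisor graph of
$[a/\ell,\lfloor n/\ell\rfloor]$, and it sends $a$ to $a/\ell$.
\end{proof}

The second lemma bounds the rounding errors
\[
\Delta(x,t)=\Bigl\lfloor\frac xt\Bigr\rfloor-\Bigl\lfloor\frac x{t+1}\Bigr\rfloor
-\frac x{t(t+1)}.
\]
It uses the split at $\sqrt x$ from Dirichlet's hyperbola method. The same split is
applied to an unsifted sum in \cite[Section 3]{McNewPerm}.

\begin{lemma}\label{lem:round}
For real $x>0$ and every integer $T\ge1$,
\[
\sum_{t\ge T}|\Delta(x,t)|\le3\min\Bigl(\sqrt x,\frac xT\Bigr).
\]
\end{lemma}

\begin{proof}
The sequences $\lfloor x/t\rfloor$ and $x/t$ are nonincreasing, so
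\[
\sum_{t\ge T}|\Delta(x,t)|\le
\sum_{t\ge T}\Bigl(\Bigl\lfloor\frac xt\Bigr\rfloor
-\Bigl\lfloor\frac x{t+1}\Bigr\rfloor\Bigr)
+\sum_{t\ge T}\Bigl(\frac xt-\frac x{t+1}\Bigr)\le\frac{2x}T.
\]
In particular, the terms with $t>\sqrt x$ total at most $2\sqrt x$. The terms with
$t\le\sqrt x$ total at most $\sqrt x$, because $\Delta(x,t)$ is a difference of two
fractional parts.
\end{proof}

The third lemma is an instance of Rankin's trick \cite{Rankin}. Using this trick to
control the error in inclusion--exclusion is a known device \cite{MS}, and the sum
below is a relative of $\sum_{m\le x}1/P^+(m)$, studied by Erd\H{o}s, Ivi\'c and
Pomerance \cite{EIP}. We need no result from these papers.

\begin{lemma}\label{lem:rankin}
For all $\epsilon>0$ and $n\ge3$,
\[
\sum_{P^+(m)\le n}\tau(m)\min\Bigl(\sqrt n,\frac n{mP^+(m)}\Bigr)
\ll_\epsilon nL(n)^{-1+\epsilon}.
\]
\end{lemma}

\begin{proof}
Put $u=\sqrt{\log n}/\log\log n$, which exceeds $1$, and let $h$ be the completely
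multiplicative function with $h(p)=\min(u,\sqrt p)$. Given $m$, set
\[
P=P^+(m),\qquad z=u^2P,\qquad \delta=\frac{\log u}{\log z}\in\Bigl(0,\frac12\Bigr].
\]
Then $P^\delta\le z^\delta=u$. So $p^\delta\le h(p)$ for every $p\mid m$, and hence
$m^\delta\le h(m)$. Since $\min(X,Y)\le X^\delta Y^{1-\delta}$ for $X,Y>0$,
\begin{equation}\label{eq:point}
\min\Bigl(\sqrt n,\frac n{mP}\Bigr)
\le\frac n{mP}\Bigl(\frac{mP}{\sqrt n}\Bigr)^{\delta}
\le\frac{h(m)}m\cdot\frac{nu^3}{zn^{\delta/2}}.
\end{equation}
By the inequality of arithmetic and geometric means,
\[
\log\bigl(zn^{\delta/2}\bigr)=\log z+\frac{\log n\log u}{2\log z}
\ge\sqrt{2\log n\log u},
\]
and this bound does not depend on $m$. Next, $h(p)/p\le1/\sqrt2$ and $h(p)\le u$, so
Mertens' bound $\sum_{p\le n}1/p\ll\log\log n$ gives
\begin{equation}\label{eq:euler}
\sum_{P^+(m)\le n}\frac{\tau(m)h(m)}m
=\prod_{p\le n}\Bigl(1-\frac{h(p)}p\Bigr)^{-2}
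=e^{O(u\log\log n)}=e^{O(\sqrt{\log n})}.
\end{equation}
The sum in the lemma is therefore at most
$nu^3\exp\bigl(-\sqrt{2\log n\log u}+O(\sqrt{\log n})\bigr)$. This is
$nL(n)^{-1+o(1)}$, because $2\log u\sim\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\[
\sum_{id\le t<(i+1)d}\frac1{t(t+1)}=\frac1{d\,i(i+1)}
\qquad\text{and}\qquad
\sum_{P^+(d)\le i}\frac1d=\prod_{p\le i}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
So, as in \cite{Davis}, the terms of \eqref{eq:C} with a given $i$ have total
absolute value at most $A/(i(i+1))$. Thus the series converges absolutely, and the
terms with $i>n$ contribute at most $A$ in absolute value to $nC_f$. Let $\sum^*$
denote summation over the remaining triples $(i,d,t)$, namely those with
\[
1\le i\le n,\qquad P^+(d)\le i,\qquad \lfloor t/d\rfloor=i.
\]

Given $a\le n$, put $i=\lfloor n/a\rfloor$ and factor $a=d\ell$, where $P^+(d)\le i$
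and $\ell$ has no prime factor $p\le i$. Put $t=\lfloor n/\ell\rfloor$. Then
$\lfloor t/d\rfloor=\lfloor n/(d\ell)\rfloor=i$, so $(i,d,t)$ is one of our triples,
and $f(a,n)=f(d,t)$ by Lemma~\ref{lem:scale}. Conversely, take one of our triples and
an integer $\ell\in\bigl(\frac n{t+1},\frac nt\bigr]$ with no prime factor $p\le i$.
Then $a=d\ell$ satisfies $\lfloor n/a\rfloor=\lfloor t/d\rfloor=i$, so $a\le n$ and
$a$ gives rise to this triple. By inclusion--exclusion, the number of such $\ell$ is
\[
\sum_{P^+(k)\le i}\mu(k)\Bigl(\Bigl\lfloor\frac n{kt}\Bigr\rfloor
-\Bigl\lfloor\frac n{k(t+1)}\Bigr\rfloor\Bigr)
=\frac n{t(t+1)}\prod_{p\le i}\Bigl(1-\frac1p\Bigr)
+\sum_{P^+(k)\le i}\mu(k)\Delta\Bigl(\frac nk,t\Bigr).
\]
Multiply by $f(d,t)$ and sum over the triples. The left side gives
$\sum_{a\le n}f(a,n)$, and the first term on the right gives the part of $nC_f$ with
$i\le n$. Hence
\begin{equation}\label{eq:error}
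\Bigl|\sum_{a=1}^n f(a,n)-nC_f\Bigr|
\le A+A\sideset{}{^*}\sum_{i,d,t}\ \sum_{P^+(k)\le i}
\Bigl|\Delta\Bigl(\frac nk,t\Bigr)\Bigr|.
\end{equation}

The terms on the right are nonnegative, so we may sum them in any order. Fix $d$ and
$k$, and put $m=dk$. Each $t$ occurs at most once, since $d$ and $t$ determine $i$.
If it occurs, then $P^+(m)\le i\le n$ and $t\ge di\ge dP^+(m)$. By
Lemma~\ref{lem:round}, with $x=n/k$ and $T=dP^+(m)$, the sum over $t$ is at most
$3\min\bigl(\sqrt n,\,n/(mP^+(m))\bigr)$. Each $m$ comes from $\tau(m)$ pairs
$(d,k)$, so
\begin{equation}\label{eq:final}
\Bigl|\sum_{a=1}^n f(a,n)-nC_f\Bigr|
\le A+3A\sum_{P^+(m)\le n}\tau(m)\min\Bigl(\sqrt n,\frac n{mP^+(m)}\Bigr).
\end{equation}
Lemma~\ref{lem:rankin} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
An edge $\{b,br,br^2\}$ in $[a,n]$ has $r^2\le i=\lfloor n/a\rfloor$. So an integer
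$\ell$ with no prime factor $p\le\sqrt i$ divides all or none of its vertices, and
the proof of Lemma~\ref{lem:scale} applies to every such divisor $\ell$ of $a$.

Now repeat the proof of Theorem~\ref{thm:main} with $\sqrt i$ in place of $i$ in
every condition on primes or on $P^+$. In \eqref{eq:error} we then have
$t\ge di\ge dP^+(m)^2$, so \eqref{eq:final} holds with $C_f'$ in place of $C_f$ and
$mP^+(m)^2$ in place of $mP^+(m)$. With $u,h,P,z,\delta$ as in the proof of
Lemma~\ref{lem:rankin}, the bound \eqref{eq:point} becomes
\[
\min\Bigl(\sqrt n,\frac n{mP^2}\Bigr)
\le\frac n{mP^2}\Bigl(\frac{mP^2}{\sqrt n}\Bigr)^{\delta}
\le\frac{h(m)}m\cdot\frac{nu^6}{z^2n^{\delta/2}},
\]
where
\[
\log\bigl(z^2n^{\delta/2}\bigr)=2\log z+\frac{\log n\log u}{2\log z}
\ge2\sqrt{\log n\log u}=\bigl(\sqrt2+o(1)\bigr)\log L(n).
\]
Summing over $m$ by \eqref{eq:euler} gives the theorem.
\end{proof}

\end{document}
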